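\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\divop}{div}

\begin{document}
\title[Multigrid with arbitrary jump coefficients]{A multilevel Hardy inequality and the sharp cycle index for multigrid with arbitrary jump coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the standard geometric multigrid method for a diffusion equation in $\R^d$ whose coefficient takes an arbitrary positive value on each element of the coarsest mesh. With one Gauss--Seidel sweep, the method converges uniformly in the mesh size and in the coefficient if the cycle index exceeds $2^{d-2}$, and this threshold is sharp. Thus the W-cycle in two dimensions, and the cycle of index three in three dimensions, are robust solvers of linear complexity without any quasi-monotonicity assumption. The worst contraction number is found for every cycle index. For the V-cycle we determine, for every coefficient and up to constant factors, all eigenvalues of the preconditioned operator in two dimensions and all but a fixed number of them in higher dimensions. It follows that the factor $\log^2(1/h)$ in the Xu--Zhu bound for the effective condition number cannot be improved, whereas it is absent for the W-cycle. The proofs rest on Hardy inequalities across the levels at the faces of the coarsest mesh.
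\end{abstract}
\keywords{Multigrid; Jump coefficients; Cross points; Hardy inequality; Effective condition number}
\subjclass[2020]{Primary 65N55, 65F08; Secondary 65N30, 26D10}
\maketitle

\section{Introduction}
For linear finite elements on $J$ uniform refinements of a coarse mesh, the error propagation operator $M_J$ of the multigrid V-cycle satisfies
\[
\nm{M_J}{A}\le 1-1/C
\]
in the energy norm, with $C$ independent of $J$. This was proved in~\cite{BH83} under full elliptic regularity and in~\cite{BP93} without it. The constant depends on the ellipticity ratio, so the estimate gives no control for the interface problem
\begin{equation}\label{eq:pde}
-\divop(a\nabla u)=f\quad\text{in }\Omega\subset\R^d,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $a$ is constant on each coarse element and may jump by any amount. It has been known since~\cite{ABDP81} that such jumps can slow multigrid down. The obstruction lies at the vertices and edges where several materials meet. For a function $v$ in the finest space $V_J$, the estimates of Bramble and Xu~\cite{BX91} give only
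\[
4^j\min_{u\in V_j}\int_\Omega a\abs{v-u}^2\le C\int_\Omega a\abs{\nabla v}^2\times
\begin{cases}J-j&d=2,\\ 2^{J-j}&d=3,\end{cases}
\]
and the growth in $J-j$ cannot be avoided in general~\cite{Xu91,Osw99}. The theory of~\cite{BPWX91} therefore yields level-dependent bounds in the presence of cross points. Oswald~\cite{Osw99} showed that the worst condition number of the BPX preconditioner is of order $J^2$ if $d=2$ and $2^{(d-2)J}$ if $d\ge3$.

Three remedies have been studied. The first is to assume that the coefficient is quasi-monotone~\cite{DSW96,WZ23}, which excludes even a checkerboard. The second is to change the method, by special coarse spaces~\cite{DSW96}, by polynomially stabilized block factorizations~\cite{AV89,Vas08}, or by adding singular functions to the space splitting~\cite{ZW15}. The third is to use the V-cycle as a preconditioner. Xu and Zhu~\cite{XZ08} proved that its eigenvalues $\lambda_1\le\lambda_2\le\cdots$ satisfy
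\begin{equation}\label{eq:xz}
\kappa_m:=\lambda_{\max}/\lambda_{m+1}\le CJ^2
\end{equation}
for a fixed $m$ and all values of the coefficient; see~\cite{CHXZ12,KXZ16} for extensions. To our knowledge, two questions have remained open. Is there an unmodified multigrid cycle of linear complexity that converges uniformly for all jumps? Can the factor $J^2$ in~\eqref{eq:xz} be removed?

In this work we answer both. Let $\gamma$ be the cycle index, so that $\gamma=1$ is the V-cycle and $\gamma=2$ is the W-cycle. Theorem~\ref{thm:rate} shows that
\begin{equation}\label{eq:table}
\sup_a\frac1{1-\nm{M_J}{A}}\simeq
\begin{cases}
1&\gamma>2^{d-2},\\
J&\gamma=2^{d-2},\ d\ge3,\\
(2^{d-2}/\gamma)^J&\gamma<2^{d-2},\\
J^2&\gamma=1,\ d=2.
\end{cases}
\end{equation}
The upper bound holds for every coarse mesh. The lower bound holds as soon as an interior coarse element meets another one in a single vertex. A cycle costs $O(\dim V_J)$ operations if $\gamma<2^d$, so the first question has a positive answer in every dimension. In three dimensions the W-cycle just fails, while $\gamma=3$ succeeds. The case $\gamma=1$ of~\eqref{eq:table} is the multiplicative counterpart of~\cite{Osw99}; the new content is the case $\gamma\ge2$.

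For the second question, Theorem~\ref{thm:spec} gives the eigenvalues of the V-cycle for each individual coefficient. In two dimensions,
\[
\lambda_k^{-1}\simeq\min\{q,(1+J/k)^2\}\qquad\text{for all }k,
\]
where $q\ge1$ measures the failure of quasi-monotonicity. A similar formula holds for $d\ge3$ apart from a fixed number of eigenvalues. Hence~\eqref{eq:xz} is sharp for every fixed $m$. By contrast, $\kappa_m$ is uniformly bounded for the W-cycle in all dimensions once $m$ is at least the number of coarse elements.

The paper is arranged in the following way. In \S\,\ref{sec:hardy} we estimate the weighted approximation errors on all levels by means of Hardy inequalities. In \S\,\ref{sec:mg} we relate these errors to the multigrid operator and state the main results. The matching lower bounds come from two examples in \S\,\ref{sec:ex}. The Appendix verifies our assumption on the smoother for the usual point relaxations.

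The constants $c,C>0$ depend only on $d$, $\gamma$, the mesh constant $\sigma$ and the smoothing constants in~\eqref{eq:S}. The constants $c_*,C_*>0$ may also depend on the coarsest mesh. None of them depends on $J$, on the coefficient or on the index of an eigenvalue. In the proofs, $x\simeq y$ means $cy\le x\le Cy$. We abbreviate $\nm{\cdot}{L^2(D)}$ to $\nm{\cdot}{D}$, and read it as the absolute value when $D$ is a point.

\section{A multilevel Hardy inequality for jump coefficients}\label{sec:hardy}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz polyhedron, and let $\T_0,\dots,\T_J$, $J\ge1$, be nested conforming meshes of closed simplices. We assume that there exists $\sigma\ge1$ such that every $T\in\T_j$ has diameter at most $\sigma2^{-j}$ and contains a ball of radius $\sigma^{-1}2^{-j}$. After a scaling, this holds for uniform refinement. Set $h=2^{-J}$ and $N_0=\#\T_0$. Let $V_j\subset H_0^1(\Omega)$ be the space of continuous piecewise linear functions on $\T_j$. The coefficient equals a constant $a_K>0$ on each $K\in\T_0$, and
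\[
(u,v)_A:=\int_\Omega a\nabla u\cdot\nabla v,\qquad\nm{v}{A}^2:=(v,v)_A,\qquad\nm{v}{a}^2:=\int_\Omega av^2.
\]
For $v\in V_J$ and an integer $\gamma\ge1$, the quantities to be estimated are
\[
\delta_j(v):=2^j\min_{u\in V_j}\nm{v-u}{a},\qquad D_\gamma(v):=\sum_{j=0}^{J-1}\gamma^{j-J}\delta_j(v)^2.
\]

We treat the exterior of $\Omega$ as an additional element, denoted by $\infty$, with $a_\infty=\infty$. For a face $F$ of $\T_0$ of codimension $s\in\{1,\dots,d\}$, let $\St(F)$ consist of the elements of $\T_0$ that contain $F$, together with $\infty$ if $F\subset\partial\Omega$. This set has at most $C$ members.

If $E$ is a face of codimension two, the members of $\St(E)$ form a cycle, in which consecutive members share a facet containing $E$. Any two members $K\ne K'$ are joined by two arcs of this cycle. Let $q=q(a)\ge1$ be the least number such that, for all such $E,K,K'$,
\begin{equation}\label{eq:q}
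a\ge\min\{a_K,a_{K'}\}/q\quad\text{on at least one of the two arcs.}
\end{equation}
For $d=2$, the case $q=1$ is the quasi-monotonicity of~\cite{DSW96}. For a checkerboard, $q$ is the contrast.

Let $V_j(K)$ be the space of continuous piecewise linear functions on $\T_j|_K$, without boundary conditions. Denote by $v_j^K$ the $L^2(K)$-projection of $v$ onto $V_j(K)$, and by $v_{-1}^K=\bar v_K$ the mean of $v$ over $K$. Put $v_j^\infty=\bar v_\infty=0$. We use two standard facts. The first is the multilevel estimate for the Laplacian on a single simplex~\cite{BY93,Osw94}, combined with the Poincar\'e inequality:
\begin{equation}\label{eq:bpx}
\sum_{j=-1}^J4^j\nm{v-v_j^K}{K}^2\le C\nm{\nabla v}{K}^2.
\end{equation}
The second follows by scaling. If $w\in V_j(K)$ and $F$ is a face of $K$ of codimension $s\ge0$, then
\begin{equation}\label{eq:nodal}
\nm{w}{F}^2\simeq2^{-j(d-s)}\sum_{z\in F}w(z)^2,
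\end{equation}
where $z$ runs over the nodes of $\T_j$. In particular, $\nm{w}{F}\le C2^{js/2}\nm{w}{K}$.

We call $\tau=(F,K,K')$ a \emph{contact} of codimension $s$ if $F$ has codimension $s$ and $K,K'$ are distinct members of $\St(F)$. For a contact we define
\[
a_\tau:=\min\{a_K,a_{K'}\},\qquad y_j^\tau:=(v_j^K-v_j^{K'})|_F,\qquad X_j^\tau:=2^{j(2-s)/2}\nm{y_j^\tau}{F},
\]
and $e_\tau:=\nm{\nabla v}{K}^2+\nm{\nabla v}{K'}^2$, where a term belonging to $\infty$ is omitted. Then
\begin{equation}\label{eq:sum}
\sum_\tau a_\tau e_\tau\le C\nm{v}{A}^2.
\end{equation}

\begin{lemma}\label{lem:reduce}
For all $v\in V_J$,
\[
D_\gamma(v)\le C\nm{v}{A}^2+C\sum_\tau a_\tau\sum_{j=0}^{J-1}\gamma^{j-J}(X_j^\tau)^2.
\]
\end{lemma}

\begin{proof}
We take nodal values from the side with the largest coefficient, as in~\cite{DSW96,KXZ16}. Let $z$ be a node of $\T_j$. If $z$ is interior to $K\in\T_0$, set $K(z)=K$. Otherwise $z$ lies in the relative interior of a unique face $F$, and we let $K(z)$ maximize the coefficient over $\St(F)$. The values $u(z)=v_j^{K(z)}(z)$ vanish on $\partial\Omega$, so they define some $u\in V_j$.

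If $z\in K$ and $K\ne K(z)$, then
\[
a_K\abs{v_j^K(z)-u(z)}^2=a_\tau\abs{y_j^\tau(z)}^2\qquad\text{with }\tau=(F,K,K(z)).
\]
Applying~\eqref{eq:nodal} on $K$ and on $F$, we obtain
\[
\delta_j(v)^2\le 2\cdot4^j\sum_{K\in\T_0}a_K\nm{v-v_j^K}{K}^2+C\sum_\tau a_\tau(X_j^\tau)^2.
\]
Multiply by $\gamma^{j-J}\le1$, sum over $j$ and use~\eqref{eq:bpx}.
\end{proof}

The jumps $y_j^\tau$ vanish on the finest level. They obey Hardy inequalities in the variable $j$, for which codimension two is the critical case.

\begin{lemma}\label{lem:hardy}
Let $v\in V_J$, let $\tau=(F,K,K')$ be a contact of codimension $s$, and drop the superscript $\tau$. In what follows $0\le j<J$.
\begin{enumerate}
\item[(a)] If $s=1$, then $\sum_jX_j^2\le Ce_\tau$.
\item[(b)] If $s=2$, then $X_j^2\le C(J-j)e_\tau$. If, for some integer $L\ge1$, each interval $[j,j+L]$ contains an index $j'\le J$ with $y_{j'}=0$, then
\begin{equation}\label{eq:hardy}
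\sum_jX_j^2\le CL^2e_\tau.
\end{equation}
\item[(c)] If $s\ge3$, then $X_j^2\le C2^{(s-2)(J-j)}e_\tau$. If moreover $\bar v_K=\bar v_{K'}$, then $\sum_jX_j^2\le Ce_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le J$ let $\eta_i:=2^{i(2-s)/2}\nm{y_i-y_{i-1}}{F}$. By~\eqref{eq:nodal} and orthogonality,
\[
2^{i(2-s)/2}\nm{v_i^K-v_{i-1}^K}{F}\le C2^i\nm{v_i^K-v_{i-1}^K}{K}\le C2^i\nm{v-v_{i-1}^K}{K}.
\]
The same holds for $K'$, so~\eqref{eq:bpx} gives $\sum_i\eta_i^2\le Ce_\tau$. Since $v\in V_J$, we have $y_J=0$. Whenever $y_{j'}=0$ with $j\le j'\le J$, telescoping yields
\[
X_j\le\sum_{i=j+1}^{j'}2^{(i-j)(s-2)/2}\eta_i.
\]
Take $j'=J$. Then (a) follows from Young's convolution inequality, and the first claims of (b) and (c) follow from the Cauchy--Schwarz inequality. Under the hypothesis of~\eqref{eq:hardy} we get $X_j^2\le L\sum_{j<i\le j+L}\eta_i^2$, and summing over $j$ proves~\eqref{eq:hardy}.

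Finally, if $\bar v_K=\bar v_{K'}$, then $y_{-1}=0$ and
\[
X_j\le\sum_{i=0}^j2^{-(j-i)(s-2)/2}\eta_i.
\]
For $s\ge3$, Young's inequality gives the last claim.
\end{proof}

\begin{remark}
The bounds for a single $X_j$ are versions of the discrete Sobolev inequalities in~\cite{BX91}. For $d=2$ and $L=J$, inequality~\eqref{eq:hardy} is a multilevel form of the estimate $\nm{f/\abs{x}}{L^2}\le C\log(1/h)\nm{\nabla f}{L^2}$, proved in~\cite{LM25} for finite element functions that vanish at the origin. As there, one sums over the scales between $h$ and $1$.
\end{remark}

Define
\[
\Lambda:=\begin{cases}\sum_{\ell=1}^J\ell\gamma^{-\ell}&d=2,\\[2pt]\sum_{\ell=1}^J(2^{d-2}/\gamma)^\ell&d\ge3,\end{cases}
\qquad
L_k:=\begin{cases}1+J/k&d=2,\\[2pt]1+\bigl(J-\frac{\log_2k}{d-2}\bigr)_+&d\ge3.\end{cases}
\]
Note that $\Lambda\ge1/\gamma$, and that $\Lambda$ has the order of the right-hand side of~\eqref{eq:table}.

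\begin{theorem}\label{thm:approx}
The following estimates hold for every coefficient.
\begin{enumerate}
\item[(i)] $D_\gamma(v)\le C\Lambda\nm{v}{A}^2$ for all $v\in V_J$.
\item[(ii)] If $\gamma\ge2$ and $\bar v_K=0$ for all $K\in\T_0$, then $D_\gamma(v)\le C\nm{v}{A}^2$.
\item[(iii)] Let $k\ge1$ if $d=2$, and $k>N_0$ if $d\ge3$. There exists a subspace $W\subset V_J$ of codimension less than $k$ such that
\[
D_1(v)\le C_*\min\{q,L_k^2\}\nm{v}{A}^2\qquad\text{for all }v\in W.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Insert Lemma~\ref{lem:hardy} into Lemma~\ref{lem:reduce} and use~\eqref{eq:sum}. This gives (i), because $\ell\le2^\ell$ and $s\le d$. It also gives (ii), because $\sum_\ell\ell\gamma^{-\ell}\le2$ for $\gamma\ge2$.

We turn to (iii). If $d\ge3$, we first impose the $N_0$ conditions $\bar v_K=0$. By Lemma~\ref{lem:hardy}, the contacts of codimension $s\ne2$ then contribute at most $C\nm{v}{A}^2$. It remains to bound
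\[
H(v):=\sum_{\tau:\,s=2}a_\tau\sum_{j=0}^{J-1}(X_j^\tau)^2.
\]

Let $\tau=(E,K,K')$ have codimension two. By~\eqref{eq:q}, there is an arc $K=K_0,\dots,K_p=K'$ with $a_{K_i}\ge a_\tau/q$. Let $F_i\supset E$ be the facet between $K_{i-1}$ and $K_i$, and put $\tau_i=(F_i,K_{i-1},K_i)$. Then $y_j^\tau=\sum_iy_j^{\tau_i}|_E$, and~\eqref{eq:nodal} gives
\[
\nm{y_j^{\tau_i}}{E}\le C2^{j/2}\nm{y_j^{\tau_i}}{F_i}=CX_j^{\tau_i}.
\]
By Lemma~\ref{lem:hardy}(a), $a_\tau\sum_j(X_j^\tau)^2\le Cq\sum_ia_{\tau_i}e_{\tau_i}$. Hence
\begin{equation}\label{eq:Hq}
H(v)\le Cq\nm{v}{A}^2.
\end{equation}

Next we impose linear conditions that make~\eqref{eq:hardy} applicable to all contacts of codimension two. Suppose that $d=2$, and let $n_0$ be the number of these contacts. Set $L=\lfloor n_0J/k\rfloor+1$, and require $y_j^\tau=0$ for $j=J-L,J-2L,\ldots\ge0$. The number of conditions is at most $n_0J/L<k$.

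If $d\ge3$, we require $y_j^\tau=0$ for $0\le j\le J-L$. This amounts to at most $n_12^{(d-2)(J-L)}$ conditions, with $n_1\le C_*$. Let $L$ be the least positive integer for which this number is less than $k/(N_0+1)$. Since $k/(N_0+1)\le k-N_0$, fewer than $k$ conditions have been imposed altogether.

In both cases $L\le C_*L_k$, so~\eqref{eq:hardy} and~\eqref{eq:sum} give $H(v)\le C_*L_k^2\nm{v}{A}^2$ on the resulting subspace. Together with~\eqref{eq:Hq}, this proves (iii).
\end{proof}

\section{Application to multigrid}\label{sec:mg}
\subsection{The multigrid cycle}
We consider the symmetric cycle for the Galerkin discretization of~\eqref{eq:pde}, with linear interpolation, Galerkin coarse operators, $\gamma$ recursive calls on each level and an exact solve on $V_0$. Let $P_j$ be the projection onto $V_j$ that is orthogonal for $(\cdot,\cdot)_A$; adjoints refer to the same inner product. Let $S_j:V_j\to V_j$ be the error propagation operator of the pre-smoother. The error propagation operators of the cycle are
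\[
M_0=0,\qquad M_j=S_j^*\bigl(I-P_{j-1}+M_{j-1}^\gamma P_{j-1}\bigr)S_j\quad\text{on }V_j.
\]

For $u\in V_j$ we introduce the residual norm
\[
\abs{u}_j:=\sup_{0\ne w\in V_j}\frac{(u,w)_A}{2^j\nm{w}{a}}.
\]
Since $a$ is constant on each element, the inverse inequality gives
\begin{equation}\label{eq:inv}
\abs{u}_j\le C\nm{u}{A}\le C2^j\nm{u}{a}\qquad\text{for all }u\in V_j.
\end{equation}
We assume that there exist $c_S,C_S>0$ such that, for $S\in\{S_j,S_j^*\}$ and all $u\in V_j$,
\begin{equation}\label{eq:S}
\nm{u}{A}^2-\nm{Su}{A}^2\ge c_S\abs{u}_j^2,\qquad2^j\nm{u-Su}{a}\le C_S\abs{u}_j.
\end{equation}
By Lemma~\ref{lem:smoother}, this holds uniformly in $j$ and $a$ for any fixed number of Gauss--Seidel, SOR or damped Jacobi sweeps.

By induction, $M_j$ is self-adjoint and $0\le M_j\le S_j^*S_j<I$ for $j\ge1$. The operator $G_j:=I-M_j$ is the stiffness operator preconditioned by one cycle. We denote the eigenvalues of $G_J$ by $0<\lambda_1\le\lambda_2\le\cdots\le1$, so that $\nm{M_J}{A}=1-\lambda_1$.

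\subsection{A norm equivalence}
The proof of the next lemma starts from the variational formula for the inverse of a sum, which also underlies the identities of~\cite{XZ02,Vas08}. The idea that repeated coarse corrections can compensate for a level-dependent growth goes back to the AMLI methods~\cite{AV89,Vas08}. Unlike the perturbation analysis of the W-cycle in~\cite{Not07}, the argument does not require the two-grid contraction number to be less than $1/2$.

\begin{lemma}\label{lem:norm}
For all $v\in V_J$,
\[
(G_J^{-1}v,v)_A\simeq\nm{v}{A}^2+D_\gamma(v).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a recursion.} Let $R_j:=I-S_j^*S_j$. By~\eqref{eq:S},
\[
c_S\abs{u}_j^2\le(R_ju,u)_A\le2(u,u-S_ju)_A\le2C_S\abs{u}_j^2.
\]
Passing to the dual norms, we get
\begin{equation}\label{eq:R}
(R_j^{-1}w,w)_A\simeq4^j\nm{w}{a}^2\qquad\text{for all }w\in V_j.
\end{equation}
With $\widetilde G:=I-(I-G_{j-1})^\gamma$, we have $G_j=R_j+S_j^*\widetilde GP_{j-1}S_j$. Consequently, for $v\in V_j$,
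\begin{equation}\label{eq:rec}
(G_j^{-1}v,v)_A=\min_{u\in V_{j-1}}\bigl\{(R_j^{-1}w,w)_A+(\widetilde G^{-1}u,u)_A\bigr\},\qquad w=v-S_j^*u.
\end{equation}
Indeed, let $p=G_j^{-1}v$. The Cauchy--Schwarz inequality, applied to
\[
(v,p)_A=(w,p)_A+(u,P_{j-1}S_jp)_A,
\]
shows that the left-hand side of~\eqref{eq:rec} does not exceed the expression in braces. Equality holds for $u=\widetilde GP_{j-1}S_jp$.

For $0<t\le1$ put $r=1-t$ and $\Sigma=1+r+\dots+r^{\gamma-1}\le\gamma$. Since $t\le1-r^i\le t\Sigma$ for $1\le i<\gamma$,
\[
\frac1{1-(1-t)^\gamma}-\frac1{\gamma t}=\frac1{\gamma t\Sigma}\sum_{i=1}^{\gamma-1}(1-r^i)\in\Bigl[\frac{\gamma-1}{\gamma^2},\frac{\gamma-1}{\gamma}\Bigr].
\]
By the spectral theorem,
\[
(\widetilde G^{-1}u,u)_A-\gamma^{-1}(G_{j-1}^{-1}u,u)_A\simeq(\gamma-1)\nm{u}{A}^2.
\]
We insert this and~\eqref{eq:R} into~\eqref{eq:rec} and iterate. The coefficient of $(G_{j-1}^{-1}u,u)_A$ is exactly $\gamma^{-1}$ in both the upper and the lower bound, so the constants do not accumulate. We obtain $(G_J^{-1}v,v)_A\simeq\min\Phi$, where
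\[
\Phi:=\gamma^{-J}\nm{u_0}{A}^2+\sum_{j=1}^J\gamma^{j-J}\bigl(4^j\nm{w_j}{a}^2+(\gamma-1)\nm{u_{j-1}}{A}^2\bigr),\qquad w_j:=u_j-S_j^*u_{j-1}.
\]
The minimum is taken over all sequences $u_j\in V_j$ with $u_J=v$.

\emph{Step 2: the upper bound.} Write $\delta_j=\delta_j(v)$, and let $u_j$ be the best approximation of $v$ from $V_j$ in $\nm{\cdot}{a}$. By orthogonality, $2^j\nm{u_j-u_{j-1}}{a}\le2\delta_{j-1}$. Hence~\eqref{eq:S} gives
\[
2^j\nm{w_j}{a}\le2\delta_{j-1}+C_S\abs{u_{j-1}}_j.
\]
Let $T\in\T_j$, and let $\bar v_T$ be the mean of $v$ over $T$. The inverse and Poincar\'e inequalities yield
\[
\nm{\nabla u_j}{T}\le C2^j\nm{u_j-\bar v_T}{T}\le C\bigl(2^j\nm{u_j-v}{T}+\nm{\nabla v}{T}\bigr).
\]
Therefore $\nm{u_j}{A}\le C(\nm{v}{A}+\delta_j)$. If $\gamma\ge2$, then $\sum_j\gamma^{j-J}\le2$, and~\eqref{eq:inv} shows that $\Phi\le C(\nm{v}{A}^2+D_\gamma(v))$.

For $\gamma=1$ we use the strengthened Cauchy--Schwarz inequality
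\begin{equation}\label{eq:scs}
\abs{u}_j\le C2^{-(j-i)/2}\nm{u}{A}\qquad\text{for }u\in V_i,\ i\le j.
\end{equation}
Its constant is independent of $a$, because $a$ is constant on each $T\in\T_i$ and, for $w\in V_j$,
\[
\int_T\nabla u\cdot\nabla w=\int_{\partial T}w\,\partial_nu\le C2^{i/2}\nm{\nabla u}{T}\,2^{j/2}\nm{w}{T}.
\]
With $u_{-1}=0$, it follows that
\[
\abs{u_{j-1}}_j\le C\sum_{i<j}2^{-(j-i)/2}\nm{u_i-u_{i-1}}{A}.
\]
Here $\nm{u_i-u_{i-1}}{A}\le C\delta_{i-1}$ for $i\ge1$, and $\nm{u_0}{A}\le C(\nm{v}{A}+\delta_0)$. By Young's inequality, $\sum_j\abs{u_{j-1}}_j^2\le C(\nm{v}{A}^2+D_1(v))$, and the same bound follows for $\Phi$.

\emph{Step 3: the lower bound.} We have $(G_J^{-1}v,v)_A\ge\nm{v}{A}^2$ because $G_J\le I$. Now let $(u_j)$ be any admissible sequence. We claim that
\begin{equation}\label{eq:res}
\sum_{j=1}^J\gamma^{j-J}\abs{u_{j-1}}_j^2\le C\Phi.
\end{equation}
For $\gamma\ge2$ this is immediate from~\eqref{eq:inv}. Let $\gamma=1$. By~\eqref{eq:inv} and~\eqref{eq:S}, $\abs{S_j^*u}_j\le C\abs{u}_j$. Expanding $\nm{u_j}{A}^2=\nm{S_j^*u_{j-1}+w_j}{A}^2$, we find
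\[
\nm{u_j}{A}^2\le\nm{u_{j-1}}{A}^2-c_S\abs{u_{j-1}}_j^2+C\abs{u_{j-1}}_j2^j\nm{w_j}{a}+C4^j\nm{w_j}{a}^2.
\]
Hence
\[
\frac{c_S}2\abs{u_{j-1}}_j^2\le\nm{u_{j-1}}{A}^2-\nm{u_j}{A}^2+C4^j\nm{w_j}{a}^2,
\]
and summing over $j$ gives~\eqref{eq:res}.

Put $\xi_j:=2^j\nm{u_j-u_{j-1}}{a}$. Then $\xi_j\le2^j\nm{w_j}{a}+C_S\abs{u_{j-1}}_j$, so $\sum_j\gamma^{j-J}\xi_j^2\le C\Phi$. Since $\delta_j\le2^j\nm{v-u_j}{a}$,
\[
\gamma^{(j-J)/2}\delta_j\le\sum_{i>j}2^{j-i}\gamma^{(i-J)/2}\xi_i.
\]
Young's inequality now gives $D_\gamma(v)\le C\Phi$.
\end{proof}

\subsection{Convergence estimates}
By Lemma~\ref{lem:norm} and the Courant--Fischer principle,
\begin{equation}\label{eq:cf}
\lambda_k^{-1}\simeq1+\min_{\operatorname{codim}W<k}\ \max_{0\ne v\in W}\frac{D_\gamma(v)}{\nm{v}{A}^2}
=1+\max_{\dim W=k}\ \min_{0\ne v\in W}\frac{D_\gamma(v)}{\nm{v}{A}^2},
\end{equation}
where $W$ runs over subspaces of $V_J$. The first main result concerns the contraction number.

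\begin{theorem}\label{thm:rate}
For every coefficient,
\begin{equation}\label{eq:up}
\nm{M_J}{A}\le1-\frac1{C\Lambda}.
\end{equation}
Suppose that $\T_0$ contains elements $K,K'$ such that $K\cap K'$ is a single vertex and $K\cap\partial\Omega=\emptyset$. If $a=1$ on $K\cup K'$ and $a=h^{d-1}$ elsewhere, then
\begin{equation}\label{eq:low}
\nm{M_J}{A}\ge1-\frac{C_*}{\Lambda}.
\end{equation}
For such a coarse mesh, the cycle therefore converges uniformly in $J$ and $a$ if and only if $\gamma>2^{d-2}$.
\end{theorem}

\begin{proof}
Estimate~\eqref{eq:up} follows from~\eqref{eq:cf} with $k=1$ and Theorem~\ref{thm:approx}(i). Estimate~\eqref{eq:low} is proved in \S\,\ref{sec:vertex}.
\end{proof}

Level $j$ is visited $\gamma^{J-j}$ times, and each visit costs $O(2^{jd})$ operations for a fixed coarse mesh. Thus every $\gamma$ with $2^{d-2}<\gamma<2^d$ gives a robust solver of linear complexity. The choice $\gamma=3$ works in both two and three dimensions.

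The second main result describes the rest of the spectrum.

\begin{theorem}\label{thm:spec}
The following statements hold for every coefficient and for $k\le\dim V_J$.
\begin{enumerate}
\item[(i)] If $\gamma\ge2$, then $c\le\lambda_k\le1$ for all $k>N_0$.
\item[(ii)] If $\gamma=1$, then
\begin{equation}\label{eq:spec}
c_*\min\{q,L_k^2\}\le\lambda_k^{-1}\le C_*\min\{q,L_k^2\}.
\end{equation}
The left inequality holds for all $k$. The right one holds for all $k$ if $d=2$, and for $k>N_0$ if $d\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) and the right inequality in~\eqref{eq:spec} follow from~\eqref{eq:cf} and Theorem~\ref{thm:approx}(ii) and (iii). The left inequality is proved in \S\,\ref{sec:ridge}.
\end{proof}

\begin{coro}\label{cor:eff}
Fix $m\ge N_0$ and let $J$ be sufficiently large. If $\gamma\ge2$, then $\kappa_m\le C$. If $\gamma=1$, then $\kappa_m$ is comparable to $\min\{q,J^2\}$, with constants that may also depend on $\T_0$ and $m$. In two dimensions, the V-cycle converges uniformly in $J$ for a family of coefficients if and only if $q$ is bounded on that family.
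\end{coro}

\begin{proof}
For large $J$ and $k=\dim V_J$, we have $k>N_0$ and $L_k\le C_*$. Hence $c_*\le\lambda_{\max}\le1$. Since $L_{m+1}$ is comparable to $J$, the claims on $\kappa_m$ follow from Theorem~\ref{thm:spec}. The last claim is~\eqref{eq:spec} with $k=1$.
\end{proof}

\begin{remark}
If $q\ge J^2$, a bounded effective condition number for the V-cycle requires discarding a growing number of eigenvalues. By~\eqref{eq:spec}, this number is of order $\log(1/h)$ if $d=2$ and of order $h^{2-d}$ if $d\ge3$.
\end{remark}

\begin{remark}
Inequality~\eqref{eq:scs} is not used when $\gamma\ge2$. For such $\gamma$, estimate~\eqref{eq:up} and Theorem~\ref{thm:spec}(i) remain true if $a$ is replaced in~\eqref{eq:pde} by a measurable symmetric matrix with eigenvalues between $a$ and $\rho a$. The constants then also depend on $\rho$.
\end{remark}

\section{Extremal examples}\label{sec:ex}
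Both examples use functions that take different values on two elements with large coefficients and a small common face. Functions of this kind appear in the counterexamples of~\cite{Xu91,Osw99}. We fix the least integer $\ell_0$ with $2^{\ell_0}\ge8\sigma^2$. For $T\in\T_j$ we choose a ball of radius $\sigma^{-1}2^{-j}$ in $T$, and denote by $T^*$ the concentric ball of half the radius.

\begin{lemma}\label{lem:lower}
Let $(F,K,K')$ be a contact with $K\in\T_0$, and let $Z$ be a set of nodes of $\T_j$ in $F$. For each $z\in Z$ let $T_z\in\T_j$ satisfy $z\in T_z\subset K$. Suppose that $v\in V_J$ equals a constant $t_z$ on each $T_z^*$, and that $v=0$ on $K'$ if $K'\ne\infty$. Then
\[
\delta_j(v)^2\ge c\min\{a_K,a_{K'}\}\,2^{j(2-d)}\sum_{z\in Z}t_z^2.
\]
\end{lemma}

\begin{proof}
Let $u\in V_j$. The function $u-t_z$ is affine on $T_z$, so
\[
\abs{u(z)-t_z}^2\le C2^{jd}\nm{u-t_z}{T_z^*}^2\le C2^{jd}\nm{u-v}{T_z}^2.
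\]
Each element occurs for at most $d+1$ nodes. If $K'=\infty$, then $u(z)=0$. Otherwise~\eqref{eq:nodal} gives $\sum_zu(z)^2\le C2^{jd}\nm{u-v}{K'}^2$. In either case,
\[
\min\{a_K,a_{K'}\}\sum_zt_z^2\le C2^{jd}\nm{u-v}{a}^2.\qedhere
\]
\end{proof}

\subsection{The first example: a face of codimension two}\label{sec:ridge}
We prove the left inequality in~\eqref{eq:spec}. Since $\lambda_k\le1$, we may assume that $q>1$ and that $L_k$ exceeds a sufficiently large constant $C_*$.

Choose $E,K,K'$ for which~\eqref{eq:q} is sharp. Each of the two arcs then contains an element with coefficient at most $\min\{a_K,a_{K'}\}/q$. Call these elements $K_1$ and $K_2$. Removing them splits $\St(E)$ into two arcs $\mathcal A$ and $\mathcal A'$, which we name so that $\max_{\mathcal A}a\le\max_{\mathcal A'}a$. Replace $K$ and $K'$ by members of $\mathcal A$ and $\mathcal A'$ at which these maxima are attained, and put $\beta=a_K$. Then $\infty\notin\mathcal A$ and
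\[
a\le\beta\ \text{ on }\mathcal A,\qquad a_{K'}\ge\beta,\qquad a_{K_1},a_{K_2}\le\beta/q.
\]

We use orthonormal coordinates $x=(x',x'')\in\R^2\times\R^{d-2}$, centered at the barycenter of $E$, in which $E\subset\{x'=0\}$. Let $r=\abs{x'}$. Fix an integer $m_0\le C_*$ such that the members of $\St(E)$ divide the set
\[
\{r<2^{3-m_0},\ \abs{x''}_\infty<2^{3-m_0}\}
\]
into sectors in $x'$, and no other element meets it. Let $\Theta$ be the function of the polar angle of $x'$ that equals $1$ on $\mathcal A$, equals $0$ on $\mathcal A'$, and is linear across $K_1$ and $K_2$. Put $\Psi(t)=\max\{0,\min\{t,1,3-t\}\}$. For integers $m\ge m_0$ and $L\ge4\ell_0$ with $m+3L\le J-\ell_0$, and for $\alpha\in\{0,\dots,2^{m-m_0}-1\}^{d-2}$, define
\[
f_{m,\alpha}:=\Theta(x')\,\Psi\Bigl(\frac{\log_2(1/r)-m}{L}\Bigr)\prod_{i=1}^{d-2}\Psi(2^mx_i''-4\alpha_i).
\]
When $d=2$, the index $\alpha$ and the product are absent. The function $f_{m,\alpha}$ is Lipschitz and vanishes on $\partial\Omega$. Let $v_{m,\alpha}\in V_J$ be its nodal interpolant.

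We first estimate the energy. The elements of $\T_J$ have diameter at most $2^{-m-3L}/8$. On each one that meets the support of $f_{m,\alpha}$, the radius $r$ varies by a factor of at most $2$. All such elements lie in
\[
U_{m,\alpha}:=\{2^{-m-3L-1}\le r\le2^{1-m},\ 2^mx''-4\alpha\in[-\tfrac18,\tfrac{25}8]^{d-2}\}.
\]
Since $\log_2t\le t$, we have $2^m\Psi(L^{-1}\log_2(2^{-m}/r))\le1/(Lr)$. Therefore $\abs{\nabla f_{m,\alpha}}\le C/(Lr)$ on $\mathcal A$, while $\abs{\nabla f_{m,\alpha}}\le C_*/r$ on $K_1\cup K_2$. Nodal interpolation is stable in the Lipschitz seminorm on each element, so the same bounds hold for $v_{m,\alpha}$. As $\int_{U_{m,\alpha}}r^{-2}\le CL2^{-m(d-2)}$, we obtain
\begin{equation}\label{eq:energy}
\nm{v_{m,\alpha}}{A}^2\le C_*\beta\,2^{-m(d-2)}(1/L+L/q).
\end{equation}

Next we select $k$ of these functions. If $d=2$, take
\[
L=\Bigl\lfloor\frac{J-m_0-\ell_0}{4k}\Bigr\rfloor,\qquad m=m_0+4Li,\quad0\le i<k.
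\]
If $d\ge3$, take
\[
m=m_0+\Bigl\lceil\frac{\log_2k}{d-2}\Bigr\rceil,\qquad L=\Bigl\lfloor\frac{J-m-\ell_0}{3}\Bigr\rfloor,
\]
and any $k$ distinct values of $\alpha$. Because $L_k$ is large, in both cases $L\ge4\ell_0$ and $L\ge c_*L_k$. Moreover, $m+3L\le J-\ell_0$, and the selected sets $U_{m,\alpha}$ are pairwise disjoint. Let $v=\sum t_{m,\alpha}v_{m,\alpha}$ be a linear combination of the selected functions.

Fix a selected pair $(m,\alpha)$ and a level $j$ with
\begin{equation}\label{eq:range}
m+L+\ell_0\le j\le m+2L-\ell_0.
\end{equation}
There are at least $c2^{(j-m)(d-2)}$ nodes $z\in E$ of $\T_j$ with $2^mz''-4\alpha\in[\frac54,\frac74]^{d-2}$. For such a node, let $T_z\in\T_j$ satisfy $z\in T_z\subset K$. Every element of $\T_J$ that meets $T_z^*$ lies in $T_z$. On such an element, $2^mx''-4\alpha\in[1,2]^{d-2}$ and
\[
2^{-m-2L}\le\tfrac12\sigma^{-1}2^{-j}-\sigma2^{-J}\le r\le\sigma2^{-j}\le2^{-m-L},
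\]
so $f_{m,\alpha}=1$ there. Hence $v=t_{m,\alpha}$ on $T_z^*$. Also, $v=0$ on $K'$ if $K'\ne\infty$.

For a given $j$, different pairs $(m,\alpha)$ use different nodes. Each pair has at least $L/2$ levels satisfying~\eqref{eq:range}. Lemma~\ref{lem:lower} therefore gives
\[
D_1(v)\ge c\beta L\sum t_{m,\alpha}^22^{-m(d-2)}.
\]
The supports are disjoint, so~\eqref{eq:energy} yields
\[
\frac{D_1(v)}{\nm{v}{A}^2}\ge\frac{c_*}{L^{-2}+q^{-1}}\ge c_*\min\{q,L_k^2\}
\]
for all nonzero $v$ in a subspace of dimension $k$. By~\eqref{eq:cf}, the proof of Theorem~\ref{thm:spec} is complete.

\subsection{The second example: a vertex}\label{sec:vertex}
We prove~\eqref{eq:low}, that is, $\lambda_1^{-1}\ge c_*\Lambda$. Let $K\cap K'=\{z\}$.

Suppose first that $d=2$. If $\gamma\ge2$, then $\Lambda\le2$ and there is nothing to prove. If $\gamma=1$, each arc from $K$ to $K'$ around the interior vertex $z$ contains an element with coefficient $h$. Thus $q\ge2^J$, and~\eqref{eq:spec} gives $\lambda_1^{-1}\ge c_*J^2$.

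Now let $d\ge3$. Define $v\in V_J$ to be $1$ at all nodes in $K\setminus\{z\}$ and $0$ at all other nodes. This is admissible because $K\cap\partial\Omega=\emptyset$. Then $v=0$ on $K'$, and $1-v$ coincides on $K$ with the nodal basis function at $z$. Outside $K$, the function $v$ is supported on at most $Ch^{1-d}$ elements, on which $a=h^{d-1}$. Hence
\[
\nm{v}{A}^2\le Ch^{d-2}+Ch^{d-1}h^{1-d}h^{d-2}\le Ch^{d-2}.
\]
Let $j\le J-\ell_0$, and let $T\in\T_j$ satisfy $z\in T\subset K$. The distance from $z$ to $T^*$ is at least $\frac12\sigma^{-1}2^{-j}>\sigma h$, so $v=1$ on $T^*$. By Lemma~\ref{lem:lower}, $\delta_j(v)^2\ge c2^{j(2-d)}$. Therefore
\[
\frac{D_\gamma(v)}{\nm{v}{A}^2}\ge c\sum_{\ell=\ell_0}^J(2^{d-2}/\gamma)^\ell\ge c\Lambda-C.
\]
Since also $\lambda_1^{-1}\ge1$, formula~\eqref{eq:cf} gives $\lambda_1^{-1}\ge c\Lambda$. This completes the proof of Theorem~\ref{thm:rate}.

\section{Conclusion}
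For jumps resolved by the coarsest mesh, the robustness of standard multigrid is decided by the cycle index. Faces of codimension two create a growing family of small eigenvalues for the V-cycle, and a second coarse correction removes all of them. Faces of higher codimension affect at most $N_0$ eigenvalues, and these too are uniformly bounded below once $\gamma>2^{d-2}$. For $d\ge3$ and $\gamma\le2^{d-2}$, we have determined the smallest eigenvalue only in the worst case, and we do not give the first $N_0$ eigenvalues for each individual coefficient. Interfaces that are not resolved by the coarsest mesh are also outside the present analysis.

\appendix
\section{Verification of the smoothing assumption}
Let $\mathsf A$ be the stiffness matrix on level $j$, in any ordering of the nodes. Let $\mathsf D$ be its diagonal and $\mathsf L$ its strictly lower triangular part.

\begin{lemma}\label{lem:smoother}
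Let $\mathsf H=\omega^{-1}\mathsf D+\mathsf L$ with $0<\omega<2$, or $\mathsf H=\omega^{-1}\mathsf D$ with $0<\omega<2/(d+1)$. For every integer $\nu\ge1$, the operator $S_j=(I-\mathsf H^{-1}\mathsf A)^\nu$ satisfies~\eqref{eq:S}, with constants depending only on $d$, $\sigma$, $\omega$ and $\nu$.
\end{lemma}

\begin{proof}
We identify $u\in V_j$ with its vector of nodal values. Both $u^{\mathrm T}\mathsf Du$ and $4^j\nm{u}{a}^2$ are comparable to $2^{j(2-d)}\sum_zu(z)^2\sum_{T\ni z}a|_T$. Hence
\[
\nm{u}{\mathsf D}\simeq2^j\nm{u}{a},\qquad\nm{\mathsf Au}{\mathsf D^{-1}}\simeq\abs{u}_j.
\]
The matrix $\mathsf D^{-1/2}\mathsf A\mathsf D^{-1/2}$ has at most $C$ nonzero entries in each row, all of modulus at most one. Thus $\mathsf D^{-1/2}\mathsf H\mathsf D^{-1/2}$ has spectral norm at most $C$. In addition,
\[
\mathsf H+\mathsf H^{\mathrm T}-\mathsf A\ge c\mathsf D.
\]
For the first choice of $\mathsf H$, the left-hand side equals $(2/\omega-1)\mathsf D$. For the second, we use $\mathsf A\le(d+1)\mathsf D$, which holds element by element. In particular $y^{\mathrm T}\mathsf Hy\ge c\nm{y}{\mathsf D}^2$, so $\nm{\mathsf Hy}{\mathsf D^{-1}}\simeq\nm{y}{\mathsf D}$ for all $y$.

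Let $\nu=1$ and $y=u-S_ju=\mathsf H^{-1}\mathsf Au$. Then $2^j\nm{y}{a}\simeq\abs{u}_j$, and
\[
\nm{u}{A}^2-\nm{S_ju}{A}^2=y^{\mathrm T}(\mathsf H+\mathsf H^{\mathrm T}-\mathsf A)y\ge c\abs{u}_j^2.
\]
The same argument with $\mathsf H^{\mathrm T}$ applies to $S_j^*$.

Finally, suppose that $S'$ and $S''$ satisfy the two inequalities in~\eqref{eq:S}. Then $\nm{S''S'u}{A}\le\nm{S'u}{A}$, and $\abs{S'u}_j\le C\abs{u}_j$ by~\eqref{eq:inv}. Writing $u-S''S'u=(I-S')u+(I-S'')S'u$, we see that $S''S'$ satisfies them too. The general case follows by induction on $\nu$.
\end{proof}

\end{document}
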